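# k-Means has Logarithmic Smoothed Complexity under Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-means method usually stops after far fewer iterations than there are data points. Its smoothed complexity is known to be polynomial, but the general bound grows like $n^{34}$ in the number $n$ of points. We study the true growth in $n$ when the number of clusters, the dimension $d$ and the noise level are fixed.

Suppose that the usual independent Gaussian noise is accompanied by an arbitrarily small systematic error, modeled as a random distortion of space. We show that the expected number of iterations from the worst initialization is then $O(\log n)$ for every input. For $d\ge2$, this is tight for every input. Independent noise alone cannot give such a bound: in that model we prove a lower bound of $\Omega(\sqrt n)$ and an upper bound of $\tilde O(n^{3/2})$. The answer there is $\tilde\Theta(\sqrt n)$ if the method is stopped once the objective improves by less than a small constant.

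## 1 Introduction

Lloyd's $k$-means method [Llo] is the standard way to split a set of points in $\mathbb R^d$ into $k$ groups. It alternates between assigning points to their nearest centers and recomputing the centers. It owes its position to its speed: on real data, the number of iterations is typically much smaller than the number $n$ of points [DHS].

Worst-case analysis does not predict this. The method can need $2^{\Omega(n)}$ iterations in the plane [Vat], and $\Omega(n)$ iterations with two centers on a line [HS]. Smoothed analysis [ST] asks whether such behavior survives a small random perturbation of the input. Arthur, Manthey and Röglin [AMR] proved that the exponential behavior does not. If every point receives independent Gaussian noise of standard deviation $\sigma$, then the expected number of iterations is $O(n^{34}k^{34}d^8\log^4(n)/\sigma^6)$.

They pointed out that this is far from what is observed. They also doubted that their technique, which bounds the smallest possible improvement of a step, could close the gap. The question that motivated their work therefore remains: why does the number of iterations grow so slowly with the size of the data set?

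We address this question for large data sets, where $k$, $d$ and $\sigma$ are fixed and $n$ grows. The perturbation model turns out to be part of the problem. Independent errors average out, so they move the center of a large cluster by only about $n^{-1/2}$. This leaves some inputs on which $k$-means needs $\Omega(\sqrt n)$ iterations. Measurements also have systematic errors, which nearby points share and which do not average out. We prove that an arbitrarily small error of this kind reduces the number of iterations to $\Theta(\log n)$.

### 1.1 k-Means Method

Let $x_1,\dots,x_n\in\mathbb R^d$ be the data. A *configuration* $c=(c_j)$ is a family of centers in $\mathbb R^d$, indexed by a nonempty subset of $\{1,\dots,k\}$. One iteration turns $c$ into a configuration $c^+$:

1. Assign each point to its nearest center, breaking ties toward the smallest index. This assignment is the *clustering* of $c$.
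2. Delete the centers that received no point, as in [AMR]. Move every other center to the centroid of its cluster.

A *run* is a sequence $c^0,c^1,\dots$ with $c^{t+1}=(c^t)^+$. Its *length* is the first $t$ with $c^{t+1}=c^t$. We write $T$ for the maximum length over all $c^0$, so the initialization may depend on the perturbed data. The potential
$$\Psi(c)=\sum_{i=1}^n\min_j\|x_i-c_j\|^2$$
never increases along a run.

### 1.2 Related Work

For fixed $k$ and $d$, counting Voronoi partitions gives $T=O(n^{kd})$ [IKI]. The smoothed analysis of $k$-means was begun by Arthur and Vassilvitskii [AV], continued by Manthey and Röglin [MR], and made polynomial in [AMR]. We know of no earlier subquadratic smoothed bound for $d\ge2$, even for fixed $k$, $d$ and $\sigma$. Pokojovy, Jobe and Lacoste-Julien [PJL] recently derived an $O(1/t)$ rate for the smallest improvement among the first $t$ iterations. In our setting, this allows $O(n/\varepsilon)$ iterations that improve $\Psi$ by $\varepsilon$.

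Fast convergence is known for well-separated clusters and good initial centers [KK, LZ]. We assume neither, and we bound the time until exact termination. For a continuous distribution in place of a point set, non-degeneracy and convergence of the iterates are studied in [EJR, PY, PCP].

Several of our tools come from elsewhere. The view of $k$-means as a gradient method is standard [BB]. Generic or random perturbations are known to remove degeneracy in continuous optimization [DIL, CC]. We use Minty's parametrization of monotone maps [Min, AA] and adapt Yomdin's argument on near-critical values [Yom].

### 1.3 Our Contribution

We model a systematic error as a random distortion of $\mathbb R^d$. For $\ell\ge0$, let $\mathcal D_\ell$ be the partition of $\mathbb R^d$ into the half-open cubes of the grid $2^{-\ell}\mathbb Z^d$. Give each cube $Q$ the tent function $\psi_Q(y)=\operatorname{dist}(y,\mathbb R^d\setminus Q)$ and an independent vector $\xi_Q$ that is uniform in the unit ball. For $0\le\tau\le1/2$, put
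$$\Phi(y)=y+\tau\sum_{\ell\ge0}2^{-\ell-1}\sum_{Q\in\mathcal D_\ell}\psi_Q(y)\,\xi_Q. \tag{1}$$
Each inner sum is 1-Lipschitz and has norm at most $1/2$. Hence $\Phi$ is a bijection that moves no point by more than $\tau$ and multiplies every distance by a factor in $[1-\tau,1+\tau]$. In particular, it changes the $k$-means cost of every partition by a factor of only $1\pm O(\tau)$.

An adversary chooses $x_1',\dots,x_n'\in[0,1]^d$. We obtain $y_i$ by adding to $x_i'$ an independent Gaussian vector with covariance $\sigma^2I$. The input of $k$-means is $x_i=\Phi(y_i)$. The case $\tau=0$ is exactly the model of [AMR].

Throughout, $k\ge2$, $d\ge1$ and $\sigma>0$ are fixed. Constants may depend on these three parameters, but not on $n$, $\tau$ or the adversary. The notation $\tilde O$ hides a constant power of $\log n$.

**Theorem 1.1.** *For every choice of the adversary and every $\tau\in(0,1/2]$,*
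$$\mathbb E[T]=O(\tau^{-kd}\log n).$$
*If $d\ge2$, then also $T=\Omega(\log n)$ with probability $1-O(\tau^{-kd}n^{-1/4})$, for every choice of the adversary.*

The Gaussian noise serves mainly to put some points everywhere. A small amount of background noise can replace it, and the dependence on the noise parameters is then polynomial.

**Theorem 1.2.** *Let $\theta,\tau\in(0,1/2]$ and $n\ge2$. Suppose that at least $\theta n$ of the points $y_1,\dots,y_n\in[0,1]^d$ are independent and uniform, and that the others are arbitrary fixed points. Let $x_i=\Phi(y_i)$. Then $\mathbb E[T]\le\theta^{-C}\tau^{-kd}\log n$, where $C$ depends only on $k$ and $d$.*

Our third result concerns the classical model. It shows that the distortion cannot be dropped from Theorem 1.1.

**Theorem 1.3.** *Let $\tau=0$.*

*(a) For every choice of the adversary, $\mathbb E[T]=\tilde O(n^{3/2})$.*

*(b) Let $0<\varepsilon\le1$. The maximum, over all runs, of the number of iterations that decrease $\Psi$ by at least $\varepsilon$ has expectation $\tilde O(\sqrt n/\varepsilon)$.*

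*(c) Let $d\ge2$ and let all $x_i'$ be equal. There are a constant $\varepsilon>0$ and a fixed initialization such that, with probability at least $1/2$, each of the first $\Omega(\sqrt n)$ iterations decreases $\Psi$ by at least $\varepsilon$.*

These results have two limitations. Our constants are large and are not polynomial in $k$ and $d$, nor in $1/\sigma$ in Theorems 1.1 and 1.3. So they do not replace the bound of [AMR] when these parameters grow. Also, for exact termination with $\tau=0$, a gap remains between the exponents $1/2$ and $3/2$.

The proof of Theorem 1.1 bounds the number of slow iterations rather than the size of the smallest improvement. An iteration that moves the centers by about $\delta$ lowers $\Psi/n$ by about $\delta^2$. We divide the configurations into $O(\delta^{-kd})$ classes, each of which can hold only $O(1)$ such iterations of a run. The distortion shifts the $k$ centroids independently. As a result, a given class holds such an iteration only with probability $O((\delta/\tau)^{kd})$. The powers of $\delta$ cancel, and only $O(\log n)$ dyadic values of $\delta$ matter.

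This argument needs bounded, well-separated centers. Section 3 shows that $k$-means has such centers in all but $O(\log\log n)$ iterations, in expectation. Section 4 proves Theorems 1.1 and 1.2, and Section 5 proves Theorem 1.3.

## 2 Preliminaries

We assume that $n$ exceeds a suitable constant. The method commutes with scaling, so we divide all coordinates by $\sigma\sqrt2$. Then $y_i$ has density $\pi^{-d/2}e^{-\|y-\mu_i\|^2}$ with $\|\mu_i\|=O(1)$. Formula (1) still holds, with cubes of side $\Theta(2^{-\ell})$, and $\|\Phi(y)-y\|=O(1)$. Given $\Phi$, the $x_i$ are independent and have densities $O(e^{-\|x\|^2/2})$, because $\Phi^{-1}$ is 2-Lipschitz. We put
$$\eta=\frac1{100kd},\qquad\lambda=\sqrt{\ln n},\qquad\delta_n=\sqrt{\frac{\ln n}{n}}.$$

### 2.1 Potential Drop and Residual

Let $F=\Psi/n$. For a configuration $c$ with clusters $C_j$, let $w_j(c)=|C_j|/n$. The *residual* $g(c)$ is the vector with blocks
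$$g_j(c)=\frac1n\sum_{x\in C_j}(x-c_j).$$
If $C_j$ is nonempty, then $g_j=w_j(c_j^+-c_j)$.

Moving the centers to $c'$ while keeping the clustering of $c$ gives the normalized cost
$$F(c)-2\langle g(c),c'-c\rangle+\sum_jw_j\|c_j'-c_j\|^2.$$
This is an upper bound on $F(c')$. Since $w_j\le1$, we obtain
$$F(c)-F(c^+)\ \ge\ \sum_jw_j\|c_j^+-c_j\|^2\ \ge\ \|g(c)\|^2 \tag{2}$$
and, for every $c'$ with the same index set as $c$,
$$F(c')\ \le\ F(c)-2\langle g(c),c'-c\rangle+\|c'-c\|^2. \tag{3}$$
The clusters lie in disjoint convex sets, so the centers of $c^t$ are distinct for $t\ge1$.

**Fact 2.1** (cf. [IKI]). *Configurations induce only $O(N^{kd})$ different assignments of any $N\ge1$ points. In a run of length $L$, the clusterings of $c^0,\dots,c^{L-1}$ are distinct. In particular, $T=O(n^{kd})$.*

*Proof.* For each index set, the assignment is determined by the signs of $O(N)$ quadratic polynomials in at most $kd$ variables. Such polynomials realize $O(N^{kd})$ sign vectors [PR].

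Suppose that $c^s$ and $c^t$ have the same clustering, with $s<t$. Then the run is periodic from $c^{s+1}$ on. By (2), it is constant from there on, so $L\le s+1\le t$. ∎

Let $K(\rho,R)$ be the set of configurations whose centers have norm at most $R$ and pairwise distances at least $\rho$. Here $\rho$ and $R$ will always be constants.

**Fact 2.2.** *Let $c,c'\in K(\rho,R)$ have the same index set. If they assign a point $x$ to different indices, then $x$ lies within distance $O(\|c-c'\|(1+\|x\|))$ of a bisector of two centers of $c$.*

*Proof.* Let $i$ and $j$ be the two indices. When we pass from $c$ to $c'$, the quantity $\|x-c_i\|^2-\|x-c_j\|^2$ changes sign or vanishes, and it changes by $O(\|c-c'\|(1+\|x\|))$. Its absolute value is $2\|c_i-c_j\|$ times the distance from $x$ to the bisector. ∎

Let $\bar F$, $\bar g$ and $\bar w_j$ be the expectations of $F$, $g$ and $w_j$ given $\Phi$. By Fact 2.2 and the bound on the densities, they are $O(1)$-Lipschitz on $K(\rho,R)$.

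### 2.2 Typical Inputs

**Lemma 2.3.** *There are a constant $s_0\ge1$ and constants $\gamma(\rho,R)\in(0,1]$ with the following property. For any fixed finite list of pairs $(\rho,R)$, the statements below hold with probability at least $1-n^{-kd}$.*

- *(P1) All $x_i$ have norm $O(\lambda)$. For all $s\ge s_0$, at most $ne^{-(1-\eta)s^2}+O(\log n)$ of them have norm at least $s$.*
- *(P2) For $s_0\le s\le(1-\eta)\lambda$, every unit ball whose center has norm $s$ contains at least $ne^{-(1+\eta)s^2}\ge n^\eta$ of the $x_i$.*
- *(P3) Every ball of radius $\rho$ whose center has norm at most $R$ contains at least $\gamma(\rho,R)n$ of the $x_i$, and at least as many of the $y_i$.*
- *(P4) Every slab of width $(\ln n)/n$ contains $O(\log n)$ of the $x_i$.*
- *(P5) On $K(\rho,R)$, the functions $F$, $g$ and $w_j$ differ from $\bar F$, $\bar g$ and $\bar w_j$ by $O(\delta_n)$.*

*Moreover, (P1)–(P3) follow, for every $\Phi$, from an event $\mathcal E$ that depends only on the $y_i$.*

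*Proof.* Each failure probability below can be made an arbitrary inverse power of $n$ by adjusting constants.

For large $s$, we have $\Pr[\|y_i\|\ge s]\le e^{-(1-\eta/4)s^2}$. This gives $\max_i\|y_i\|=O(\lambda)$. By Chernoff's bound, for each of the $O(\lambda)$ relevant integers $s$, the number of $y_i$ of norm at least $s$ is at most twice its mean plus $O(\log n)$. Since $\|x_i-y_i\|=O(1)$, (P1) follows for large $s_0$.

Consider a ball of radius $\rho$ whose center has norm $s$. Its preimage under $\Phi$ contains a ball of radius $2\rho/3$. So the preimage contains a cell of a fixed grid whose cells have diameter $\rho/2$, and this cell lies within distance $s+O(1)$ of the origin. Each $y_i$ falls into the cell with probability $\Omega(e^{-(s+O(1))^2})$. By Chernoff's bound, each of the $\tilde O(1)$ cells needed for (P2) and (P3) receives at least half of its expected number of points. This proves (P2) and (P3). The event $\mathcal E$ consists of these statements about the $y_i$.

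Now condition on $\Phi$. Inside the ball of radius $O(\lambda)$, every slab in (P4) is contained in one of $n^{O(1)}$ fixed slabs of twice the width. Each of these has $O(\log n)$ points in expectation. Chernoff's bound gives (P4).

For fixed $c$, the quantities in (P5) are averages of independent, uniformly subexponential terms. Bernstein's inequality gives (P5) on a $1/n$-net of $K(\rho,R)$. By Fact 2.2, (P1) and (P4), moving from a net point to a configuration within distance $1/n$ reassigns $O(\log n)$ points. This changes each quantity by $\tilde O(1/n)$, and changes its expectation by $O(1/n)$. ∎

We apply the lemma to the finitely many pairs that occur below. They are defined in terms of $k$, $d$, $\sigma$ and $\gamma$ alone. An input is *typical* if $\mathcal E$, (P4) and (P5) hold.

Integrating (P1) gives, for $s\ge s_0$,
$$\sum_i\|x_i\|^4=O(n),\qquad\sum_i\max(\|x_i\|-s,0)\le ne^{-(1-\eta)s^2}+O(\log^2n). \tag{4}$$
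Hence, for $t\ge1$, we have $F(c^t)\le\frac1n\sum_i\|x_i\|^2=O(1)$. By Jensen's inequality, $c^t$ also has a center of norm $O(1)$.

## 3 Regular Configurations

This section applies to all $\tau\in[0,1/2]$. Up to Lemma 3.5, we assume that the input is typical. Put $\Lambda=(2-6\eta)\lambda$. We first show that distant centers are pulled toward the data.

**Lemma 3.1.** *There is a constant $\rho_0$ with the following property. Let $\rho_0\le\rho\le\Lambda$. Suppose that $c$ has a center of norm $\rho$ and no center with norm in $(\eta\rho,\rho)$. Then some center $c_j$ satisfies*
$$\|c_j\|\ge\rho,\qquad w_j\ge e^{-\rho^2}/k,\qquad\|c_j^+\|\le3\rho/4.$$

*Proof.* Let $\|c_i\|=\rho$, and let $B$ be the unit ball around $(\frac12+\eta)c_i$. A point of $B$ is within $(\frac12-\eta)\rho+1$ of $c_i$. It is at least $\rho/2-1$ away from every center of norm at most $\eta\rho$. For $\rho_0>2/\eta$, all data points in $B$ therefore go to centers of norm at least $\rho$.

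Since $(\frac12+\eta)\Lambda\le(1-\eta)\lambda$, we may apply (P2) to $B$. So one of these centers, say $c_j$, receives $N$ points, where $N\ge ne^{-0.3\rho^2}/k$ and $N\ge n^\eta/k$. By (4) with $s=2\rho/3$,
$$\|c_j^+\|\le\frac{2\rho}3+\frac{ne^{-0.4\rho^2}+O(\log^2n)}N\le\frac{2\rho}3+k+1.$$
This is at most $3\rho/4$ for large $\rho_0$. ∎

Enlarge $\rho_0$ so that $\rho_0\ge4$ and every $c^t$ with $t\ge1$ has a center of norm at most $\rho_0$. From now on, let $R=\rho_0\eta^{-k}$. A center is *inner* if its norm is at most $R$, and *remote* if its norm exceeds $\Lambda$.

**Lemma 3.2.** *There are constants $r,w_0,\varepsilon_0\in(0,1]$ such that every configuration with distinct centers and $\|g(c)\|\le\varepsilon_0$ has these properties:*

*(a) No center has norm in $(R,R/\eta]$.*

*(b) Every inner center is at distance at least $r$ from all other centers.*

*(c) Every inner center satisfies $w_j\ge w_0$ and $\|c_j^+-c_j\|\le1$.*

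*Proof.* (a) Suppose that such a center exists. Then one of the $k$ intervals $(\rho_0\eta^{-i},\rho_0\eta^{-i-1}]$ with $0\le i<k$ contains no norm of a center. Let $\rho\le R/\eta$ be the smallest norm of a center above this interval. Lemma 3.1 applies and gives
$$\|g_j\|\ge\frac{e^{-\rho^2}}k\cdot\frac\rho4\ge\frac{e^{-R^2/\eta^2}}k.$$
We choose $\varepsilon_0$ smaller than this.

(b) Fix $\kappa\in(0,1/8]$ so small that $k$ slabs of width $4\kappa$ cannot cover a ball of radius $1/8$. Define
$$r_0=1,\qquad r_{i+1}=\frac{\kappa r_i\,\gamma(\kappa r_i,R+1)}{2k},\qquad r=r_k.$$
Suppose that an inner center $c_a$ is at distance less than $r$ from another center. One of the $k$ intervals $(r_{i+1},r_i]$ contains no distance from $c_a$ to a center. Let $J$ index the centers within distance $r_{i+1}$ of $c_a$, including $c_a$ itself. Then $|J|\ge2$.

For each $j\in J$, let $e_j$ be the unit vector pointing to $c_j$ from some other center of $J$. These two centers are at most $2r_{i+1}$ apart. Hence every $x\in C_j$ satisfies
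$$\langle x-c_j,e_j\rangle\ge-r_{i+1}. \tag{5}$$
By the choice of $\kappa$, some point $z$ within distance $r_i/8$ of $c_a$ has $|\langle z-c_j,e_j\rangle|\ge2\kappa r_i$ for all $j\in J$. The ball of radius $\kappa r_i$ around $z$ lies within distance $r_i/4$ of $c_a$, so its data points all go to centers of $J$.

By (P3), some $j\in J$ receives at least $\gamma n/k$ of these points, where $\gamma=\gamma(\kappa r_i,R+1)$. Each of them has $|\langle x-c_j,e_j\rangle|\ge\kappa r_i>r_{i+1}$, and by (5) the sign is positive. Applying (5) to the rest of the cluster gives
$$\langle g_j,e_j\rangle\ge\gamma\kappa r_i/k-r_{i+1}=r_{i+1}\ge r.$$
We choose $\varepsilon_0<r$.

(c) By (b), all data points within distance $r/3$ of $c_j$ belong to $C_j$. Take $w_0=\gamma(r/3,R)$ and $\varepsilon_0\le w_0$. ∎

We use three names for configurations with distinct centers. Such a configuration is:

- *quiet* if $\|g(c)\|\le\varepsilon_0$;
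- *tame* if it is quiet and each center is inner or remote;
- *regular* if it is quiet and each center is inner.

Regular configurations lie in $K:=K(r,R)$. A *phase* of a run is a maximal stretch of consecutive quiet configurations $c^t$, $t\ge1$, whose inner centers have the same index set.

**Lemma 3.3.** *Every run has $O(1)$ phases and $O(1)$ configurations that are not quiet. Each phase consists of a possibly empty stretch of tame configurations, followed by $O(\log\log n)$ others. Every fixed point is tame.*

*Proof.* By (2), a configuration $c^t$ with $t\ge1$ that is not quiet lowers $F$ by at least $\varepsilon_0^2$. Since $F(c^1)=O(1)$, there are $O(1)$ of them. If $c$ and $c^+$ are both quiet, then the inner centers of $c$ remain inner, by parts (a) and (c) of Lemma 3.2. So there are $O(1)$ phases.

Let $c$ be quiet but not tame, and let $\rho$ be the smallest norm of a center that is not inner. Then $R/\eta<\rho\le\Lambda$. By Lemma 3.1, some center that is not inner moves to norm at most $3\rho/4$. In particular, $c$ is not a fixed point. If $c^+$ belongs to the same phase, then it is again not tame, and $\rho$ has shrunk by a factor of at least $4/3$. This can happen only $O(\log\Lambda)=O(\log\log n)$ times in a row. ∎

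Remote centers require extreme outliers, which are rare. The next lemma gives a crude bound for this case. We use it again in Section 5.

**Lemma 3.4.** *There is an integer $M=O(n^{0.1})$ with the following property. If $c^t,\dots,c^{t+M}$ are tame, belong to one phase, and precede the end of the run, then*
$$F(c^t)-F(c^{t+M})\ge\frac{w_0}{n^2M}.$$
*For regular configurations, the same holds with some $M=O(\log^{kd}n)$.*

*Proof.* Suppose that the vector of inner centers stays within distance $1/n$ of its value at time $t$. Points of norm at most $\Lambda/2-R$ always go to inner centers. By Fact 2.2 and (P4), all of them outside a set of size $O(\log n)$ keep their assignment. By (P1), at most $n^{10\eta}$ points have larger norm. Fact 2.1 therefore leaves $O(n^{10\eta kd})=O(n^{0.1})$ possible clusterings.

If the configurations are regular, then Fact 2.2 applies to all points, and only $O(\log^{kd}n)$ clusterings are possible.

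Choose $M$ at least as large as the respective bound. The $M+1$ clusterings are distinct, so the inner centers must travel a total distance of more than $1/n$. By Cauchy–Schwarz, their squared step lengths sum to at least $1/(n^2M)$. Now apply (2) and Lemma 3.2(c). ∎

Define $T_0$ as follows. On a typical input, it is the maximum, over all runs, of the number of non-regular configurations before the end of the run. On any other input, $T_0=T$.

**Lemma 3.5.** $\mathbb E[T_0]=O(\log\log n)$.

*Proof.* Inputs that are not typical contribute $O(n^{kd})\cdot n^{-kd}=O(1)$.

If the input is typical and no point has norm above $\Lambda$, then no center is remote after the first iteration. In this case, Lemma 3.3 gives $T_0=O(\log\log n)$.

For the remaining typical inputs, Lemmas 3.3 and 3.4 give $T=O(n^2M^2)=O(n^{2.2})$. These inputs have probability at most $ne^{-(1-\eta)\Lambda^2}\le n^{-3+28\eta}\le n^{-2.8}$. ∎

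## 4 Analysis of Correlated Noise

Let $\tau>0$. Throughout this section, we fix points $y_i$ for which $\mathcal E$ holds. Fix also a configuration $z\in K$ with $k'$ centers. Put $m=k'd$, and let $U\subseteq\mathbb R^m$ be the ball of radius $r/10$ around $z$. We bound the time that a run spends in $U$.

### 4.1 The Distortion as a Random Shift of the Residual

**Lemma 4.1.** *We can condition on all but $k'$ of the vectors $\xi_Q$ in such a way that the following holds for $c\in U$. The clustering of $c$ is not random, every $w_j(c)$ is $\Omega(1)$, and*
$$g(c)=g^0(c)+\zeta.$$
*Here $g^0$ is the residual of a fixed data set $x_1^0,\dots,x_n^0$ with the same clusterings on $U$, and $\|g^0\|=O(1)$ on $U$. The random vector $\zeta\in\mathbb R^m$ does not depend on $c$ and has density $O(\tau^{-m})$.*

*Proof.* Let $\ell$ be the first level whose cubes have diameter $\Delta\le r/25$. Condition on all other levels, and let $\Phi_0$ be the map (1) with level $\ell$ omitted. It is a $3/2$-Lipschitz bijection, and $\|\Phi-\Phi_0\|\le\Delta$ everywhere.

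Let $Q_j\in\mathcal D_\ell$ be the cube containing $\Phi_0^{-1}(z_j)$. For $y\in Q_j$, we have $\|\Phi(y)-z_j\|\le2.5\Delta\le r/10$, whatever the vectors of level $\ell$ are. For $c\in U$, the point $\Phi(y)$ is thus within $r/5$ of $c_j$ and at least $4r/5$ away from the other centers. In particular, the cubes $Q_j$ are distinct.

Condition further on all $\xi_Q$ except the $\xi_{Q_j}$. Let $x_i^0$ be the position of $x_i$ when these remaining vectors are zero. Only the points with $y_i\in Q_j$ for some $j$ are still random, and each of them always belongs to cluster $j$. Hence the clusterings are fixed, and $g=g^0+\zeta$ with
$$\zeta_j=\tau\,2^{-\ell-1}\Bigl(\frac1n\sum_i\psi_{Q_j}(y_i)\Bigr)\xi_{Q_j}.$$
Apply (P3) to the ball around the midpoint of $Q_j$ whose radius is a quarter of the side length. It contains $\Omega(n)$ of the $y_i$, and $\psi_{Q_j}=\Omega(1)$ on it. So $w_j=\Omega(1)$, and the $\zeta_j$ are independent and uniform in balls of radius $\Omega(\tau)$. Finally, (4) applies to the $x_i^0$ and bounds $g^0$. ∎

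We keep this conditioning in the next two lemmas.

### 4.2 Residuals of a Given Size

The map $g^0$ is discontinuous, so nearby configurations need not have similar residuals. We therefore group configurations by a quantity that controls both position and residual.

**Lemma 4.2.** *Let $0<\delta\le1$. The maximum, over all runs, of the number of $t$ with $c^t\in U$ and $\delta/2<\|g(c^t)\|\le\delta$ has expectation $O(\tau^{-m})$.*

*Proof.* Apply (3) to the data $x_i^0$, once to $(c,c')$ and once to $(c',c)$. Adding the two inequalities gives
$$\langle g^0(c)-g^0(c'),c-c'\rangle\ge-\|c-c'\|^2.$$
Put $u(c)=g^0(c)+2c$. Then $\langle u(c)-u(c'),c-c'\rangle\ge\|c-c'\|^2$, and hence
$$\|c-c'\|\le\|u(c)-u(c')\|,\qquad\|g^0(c)-g^0(c')\|\le3\|u(c)-u(c')\|.$$
The set $u(U)$ has diameter $O(1)$, so it splits into $O(\delta^{-m})$ parts of diameter at most $\delta$. Their preimages partition $U$ into *classes* that do not depend on $\zeta$. Within a class, $c$ varies by at most $\delta$ and $g^0$ by at most $3\delta$.

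Call a class *active* if it contains some $c$ with $\|g(c)\|\le\delta$. This forces $\zeta$ into a fixed ball of radius $4\delta$, which has probability $O((\delta/\tau)^m)$. So the expected number of active classes is $O(\tau^{-m})$.

If $c$ and $c'$ lie in one class and both have residuals of norm at most $\delta$, then (3) gives $|F(c)-F(c')|\le3\delta^2$. By (2), every iteration counted in the lemma lowers $F$ by more than $\delta^2/4$. Therefore, any run has at most 13 such iterations in each active class, and none in the other classes. ∎

### 4.3 Tiny Residuals

Let $\delta_*=n^{-kd-1}$. Below this scale, we can afford to sum over all clusterings.

**Lemma 4.3.** *The expected number of clusterings that are induced by some $c\in U$ with $\|g(c)\|\le\delta_*$ is $O(\tau^{-m})$.*

*Proof.* The clusterings partition $U$ into $O(n^{kd})$ fixed regions $U_a$. On $U_a$ we have $g^0(c)=b_a-W_ac$, where $W_a$ is a diagonal matrix with entries between $\Omega(1)$ and $1$.

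If clustering $a$ is counted, then $\zeta\in W_aU_a'-b_a$, where $U_a'$ is the $\delta'$-neighborhood of $U_a$ for some $\delta'=O(\delta_*)$. This has probability $O(\tau^{-m})\operatorname{vol}(U_a')$.

Consider $c\in U_a'\setminus U_a$. Either $c$ lies outside $U$ but within distance $\delta'$ of it, or $c\in U$ and
$$\bigl|\,\|x_i^0-c_j\|-\|x_i^0-c_{j'}\|\,\bigr|\le2\delta'$$
for some $i$ and some $j\ne j'$. The first case has volume $O(\delta')$. In the second case, fix $i$, $j$, $j'$ and all centers except $c_j$. Then $c_j$ lies in a spherical shell of thickness at most $4\delta'$. Such a shell meets a ball of constant radius in volume $O(\delta')$.

Hence $\operatorname{vol}(U_a'\setminus U_a)=O(n\delta_*)$, and
$$\sum_a\operatorname{vol}(U_a')\le\operatorname{vol}(U)+O(n^{kd+1}\delta_*)=O(1).\qquad∎$$

### 4.4 The Main Theorem

*Proof of the upper bound in Theorem 1.1.* Cover $K$ by $O(1)$ balls $U$. For each ball, apply Lemma 4.2 to the $O(\log n)$ powers of two between $\delta_*$ and $1$. The configurations before the end of a run have distinct clusterings, so Lemma 4.3 bounds the number of those with residual at most $\delta_*$.

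Given any $y_i$ in $\mathcal E$, the maximum number of regular configurations before the end of a run thus has expectation $O(\tau^{-kd}\log n)$. Lemma 3.5 accounts for all other iterations and inputs. ∎

Distinct fixed points have distinct clusterings. So Lemma 4.3 also shows that, given $\mathcal E$, the expected number of regular fixed points is $O(\tau^{-kd})$. We now show that very short runs would force many more.

*Proof of the lower bound in Theorem 1.1.* Let the input be typical. Two centers suffice, since further centers can be placed where they receive no points. Let $\bar x$ be the centroid of the data, and let $F_1=\frac1n\sum_i\|x_i-\bar x\|^2$. For a unit vector $v$, consider the run that starts at $(\bar x+v,\bar x-v)$.

If both clusters of a configuration $c$ are nonempty, then the decomposition of variance gives
$$F(c^+)\le F_1-w_1w_2\|c_1^+-c_2^+\|^2\le F(c). \tag{6}$$
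By (P3), each side of the initial bisector contains $\Omega(n)$ points at distance at least 1 from it. So (6) gives $F(c^1)\le F_1-\beta$ for a constant $\beta>0$. It follows that no cluster ever becomes empty, and that $w_1w_2\|c_1^+-c_2^+\|^2\ge\beta$ in every iteration.

By (4) and Jensen's inequality, $\|c_j^+\|=O(w_j^{-1/4})$. Hence $\beta=O(\sqrt{\min(w_1,w_2)})$, so both weights are $\Omega(1)$. All these runs therefore stay in $K(r',R')$ for some constants $r'$ and $R'$.

Recall that $c_j^+=c_j+g_j/w_j$, and that $\bar g$ and $\bar w_j$ are Lipschitz. By (P5), there is a constant $C\ge1$ such that any two configurations $c$ and $c'$ of these runs satisfy
$$\|c^+-c'^+\|\le C(\|c-c'\|+\delta_n).$$

Let $v_0,\dots,v_n$ be equally spaced on a half circle from the first coordinate vector to its negative. Let $t=\Theta(\log n)$ be the largest integer with $(2C)^t\le n^{1/8}$. Write $f_i$ for the configuration reached from $v_i$ after $t$ iterations. Then
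$$\|f_{i+1}-f_i\|\le(2C)^t\delta_n\le n^{-1/4}.$$

The data have a joint density, so almost surely no ties occur in the runs from $v_0$ and $v_n$. Then $f_n$ is $f_0$ with its two centers exchanged, and $\|f_n-f_0\|\ge r'$. So at least $r'n^{1/4}$ of the $f_i$ are distinct.

If $T\le t$, then all $f_i$ are fixed points. They are tame by Lemma 3.3 and have no remote centers, so they are regular. By Markov's inequality, there are that many regular fixed points only with probability $O(\tau^{-kd}n^{-1/4})$. ∎

*Proof of Theorem 1.2.* We repeat the proof of the upper bound, without rescaling. Constants now depend only on $k$ and $d$.

The maps $\Phi$ and $\Phi_0$ are homeomorphisms that fix the hyperplanes of the faces of $[0,1]^d$ pointwise. So they map this cube onto itself. After one iteration, all centers lie in the cube and $F\le d$. We regard all centers as inner. Then (P1), (P2), (P4), (P5) and Lemmas 3.1 and 3.3–3.5 are not needed.

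Let $C_1$ be a large constant, and let $C_2$ be large in terms of $C_1$. If $n<\theta^{-C_2}$, then Fact 2.1 already gives the theorem. Otherwise, by Chernoff's bound, with probability at least $1-n^{-kd}$ every dyadic subcube of side $s\ge\theta^{C_1}$ contains at least $\theta s^dn/2$ of the $y_i$. The complementary event contributes $O(1)$ to $\mathbb E[T]$. We obtain (P3) with $\gamma=\Omega(\theta\rho^d)$ for all balls that are centered in the cube and have radius $\rho\in[\theta^{C_1/2},1]$.

In the proof of Lemma 3.2(b), at least a $2^{-d}$ fraction of the ball of radius $r_i/8$ lies in the cube. After decreasing $\kappa$, we can therefore choose $z$ in the cube. The recursion becomes $r_{i+1}=\Omega(\theta r_i^{d+1})$. So $r$, $w_0$ and $\varepsilon_0$ are at least $\theta^{O(1)}$, with an exponent that does not depend on $C_1$. By (2), only $\theta^{-O(1)}$ configurations of a run are not quiet.

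The quiet configurations are covered by $\theta^{-O(1)}$ balls $U$, each centered at an $r$-separated configuration in the cube. In Lemma 4.1, choose $Q_j$ as a subcube of $[0,1]^d$ whose closure contains $\Phi_0^{-1}(z_j)$. Then $w_j\ge\theta^{O(1)}$, and $\zeta$ has density at most $\theta^{-O(1)}\tau^{-m}$. Lemmas 4.2 and 4.3 thus lose only a factor of $\theta^{-O(1)}$. Summing as before proves the theorem. ∎

## 5 Analysis of Independent Noise

Now let $\tau=0$. The residual is no longer shifted by a constant amount. Instead, we use the smoothness of the Gaussian density to show that slow iterations occur only in a small range of potential values.

### 5.1 Potential Values with Small Residual

We need two standard facts from real algebraic geometry.

- A subset of $\mathbb R$ that is defined by a first-order formula with $O(1)$ variables and $O(1)$ real polynomials of degree at most $N$ is a union of $N^{O(1)}$ points and intervals. This follows from effective quantifier elimination [BPR, Chapter 14].
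- Let a semialgebraic function of one variable be given. Its domain splits into finitely many points and open intervals such that, on each interval, the function is continuous and either constant or strictly monotone [vdD, Chapter 3].

**Lemma 5.1.** *Let the input be typical, and let $\delta\ge\delta_n$. Then the set $\{F(c):c\in K,\ \|g(c)\|\le\delta\}$ is covered by $\tilde O(1)$ intervals of length $O(\delta)$.*

*Proof.* Fix the index set of the centers. Let $p$ be the average of the densities of the $x_i$. Choose a cube $D$ of side $O(\lambda)$ such that $\int_{\mathbb R^d\setminus D}(1+\|x\|^2)p(x)\,dx\le1/n$.

On $D$, the exponents $\|x-\mu_i\|^2$ are $O(\log n)$. Truncating the exponential series therefore gives a polynomial $P$ of degree $O(\log n)$ with $|P-p|\le n^{-2}$ on $D$. Put
$$\tilde F(c)=\int_D\min_j\|x-c_j\|^2P(x)\,dx.$$
This function is continuously differentiable wherever the centers are distinct. Its gradient has the blocks $-2\int_{V_j\cap D}(x-c_j)P(x)\,dx$, where $V_j$ is the Voronoi cell of $c_j$.

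On $K$, the functions $\tilde F$ and $\nabla\tilde F$ differ from $\bar F$ and $-2\bar g$ by $O(1/n)$. By (P5), it suffices to cover $\tilde F(Z)$, where
$$Z=\{c\in K:\|\nabla\tilde F(c)\|\le C\delta\}$$
for a suitable constant $C$. The set $Z$ is compact.

Each polytope $V_j\cap D$ is given by $O(1)$ linear inequalities whose coefficients are polynomials of degree at most two in $c$. The signs of $O(1)$ polynomials of constant degree determine its combinatorial type. For each type, the vertices are rational functions of $c$ of constant degree, and we can fix a triangulation. The integral of a polynomial of degree $O(\log n)$ over a simplex equals the volume of the simplex times a polynomial of degree $O(\log n)$ in the vertices. Hence the graphs of $\tilde F$ and $\nabla\tilde F$ are defined by formulas with $O(1)$ variables and $O(1)$ polynomials of degree $O(\log n)$.

For $f\in\tilde F(Z)$, let $z(f)$ be the lexicographically smallest $c\in Z$ with $\tilde F(c)=f$. Call $f$ *good* if it has a neighborhood inside $\tilde F(Z)$ on which each coordinate of $z$ is continuous and either constant or strictly monotone. By the second fact, only finitely many values in $\tilde F(Z)$ are not good. They are defined by a formula of the kind above, so by the first fact there are $\tilde O(1)$ of them.

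The good values thus form $\tilde O(1)$ open intervals. On each of them, $z$ is a continuous curve in $Z$ with bounded, monotone coordinates. This curve has length $O(1)$. Since $\tilde F(z(f))=f$ and $\|\nabla\tilde F\|\le C\delta$ along the curve, the interval has length $O(\delta)$. ∎

*Proof of Theorem 1.3(a) and (b).* By Lemma 3.5, it suffices to count regular configurations on typical inputs.

First let $\delta=2^i\delta_n\le2$ with $i\ge1$, and consider the iterations with $\delta/2<\|g\|\le\delta$. Each lowers $F$ by at least $\delta^2/4$. So each interval of Lemma 5.1 accounts for $O(1/\delta)$ of them. Summing over the intervals and over $i$ gives $\tilde O(\sqrt n)$ iterations.

In the remaining iterations, $\|g\|\le\delta_n$. Their values of $F$ lie in $\tilde O(1)$ intervals of length $O(\delta_n)$. Each interval accounts for $O(1+n\delta_n/\varepsilon)$ iterations that lower $\Psi=nF$ by at least $\varepsilon$. This proves (b).

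For (a), fix one of these intervals and one of the $O(1)$ phases. The regular configurations of the phase whose values lie in the interval are consecutive. By Lemma 3.4 with $M=\tilde O(1)$, there are $O(M+\delta_nn^2M^2)=\tilde O(n^{3/2})$ of them. ∎

### 5.2 The Lower Bound

*Proof of Theorem 1.3(c).* After translating and scaling, the $x_i$ are independent standard normal vectors. Again we use two centers. Let $e_1$ be the first coordinate vector.

For a unit vector $v$ and $|b|\le1$, let $a_+(v,b)$ and $a_-(v,b)$ be the centroids of the points with $\langle v,x\rangle\ge b$ and $\langle v,x\rangle<b$, respectively. For the normal distribution itself, these centroids are $H(b)v$ and $-H(-b)v$. Here $H(b)$ is the mean of a standard normal variable conditioned to exceed $b$, and $H'(0)=2/\pi$.

The indicators of half-spaces, and their products with the coordinate functions, form VC-subgraph classes with square-integrable envelopes. Such classes are Donsker [VW, Sections 2.5–2.6]. Hence the scaled errors
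$$\sqrt n\,\bigl(a_\pm(v,b)\mp H(\pm b)v\bigr)$$
are uniformly bounded in probability and asymptotically equicontinuous in $(v,b)$.

Given the first coordinates of the data, the second coordinate of $a_+(e_1,0)-a_-(e_1,0)$ is a centered normal variable with variance at least $4/n$. Consequently, there is a constant $\kappa>0$ such that, with probability at least $1/2$, the following hold whenever $\|v-e_1\|\le\kappa$ and $|b|\le\kappa$:

1. Both sides of the hyperplane $\langle v,x\rangle=b$ contain at least $n/3$ points.
2. $a_\pm=\pm H(\pm b)v+O(n^{-1/2})$.
3. The component of $a_+-a_-$ orthogonal to $v$ has norm at least $\kappa/\sqrt n$.

We may also assume that $0<H'<1$ on $[-\kappa,\kappa]$.

Start at the configuration $(e_1,-e_1)$. By item 2, an iteration turns a bisector $(v,b)$ in this range into a bisector $(v',b')$ with
$$\|v'-v\|=O(n^{-1/2}),\qquad|b'|\le\frac{|H(b)-H(-b)|}2+O(n^{-1/2})\le|b|+O(n^{-1/2}).$$
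So the bisector stays in the range for $\Omega(\sqrt n)$ iterations.

In each of these iterations, the difference of the old centers is parallel to $v$. By item 3, one of the centers moves by at least $\kappa/(2\sqrt n)$. By item 1 and (2), $\Psi$ decreases by at least $\kappa^2/12$. Undoing the scaling changes this by a constant factor. ∎

## 6 Concluding Remarks

For fixed $k$, $d\ge2$ and noise level, $k$-means takes $\Theta(\log n)$ iterations once the noise has a systematic component. Without that component, it can take $\Omega(\sqrt n)$ iterations, even on a sample from a single spherical Gaussian. Correlation in the noise thus changes the order of growth of the smoothed complexity.

Two questions remain open. The first is the exponent for exact termination under independent noise. By Theorem 1.3(b), any excess over $\tilde O(\sqrt n)$ must come from iterations that improve $\Psi$ by less than a constant. We conjecture that $\tilde\Theta(\sqrt n)$ is also the answer for exact termination when $d\ge2$, but we have not been able to prove it.

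The second is the dependence on $k$ and $d$. Our classes describe all centers at once, whereas the transition blueprints of [AMR] describe only the clusters that exchange points. It would be interesting to know whether the two methods can be combined into a bound under correlated noise that is sublinear in $n$ and polynomial in all other parameters.
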